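\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}[section]

\title{Noise Tradeoffs and Information Flow in Unit-Birth Networks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yan, Hilfinger, Vinnicombe, and Paulsson conjectured that molecular species
which degrade linearly and regulate one another's production cannot all be less
noisy than they would be without regulation. For unit births, Ripsman, Kell, and
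Hilfinger derived the tradeoff
\[
\sum_{i=1}^N \frac{F_{X_i}-1}{\tau_i}\ge0,
\]
where $F_{X_i}$ is the Fano factor and $\tau_i$ the lifetime of species $i$, by a
formal calculation with information flows. Anderson made the calculation
rigorous by means of weighted entropy estimates.

We give a short proof of all parts of Anderson's theorem, including the absolute
convergence of the information flows. A single pointwise estimate bounds each
flow from above. Flux balance across the level sets of one potential then shows
that the flows converge and sum to zero. The proof uses no entropy estimate and
no log-sum inequality, and it removes the hypothesis that the rates grow at most
linearly.
\end{abstract}

\section{Introduction}

A molecular species that is made one copy at a time at a constant rate, and
whose copies decay independently, has a Poisson stationary law. Its Fano factor,
the variance divided by the mean, is therefore one. Feedback through other
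species can bring the Fano factor below one, but the species that carry the
feedback fluctuate too. Yan, Hilfinger, Vinnicombe, and Paulsson \cite{YHVP}
conjectured that suppressing the noise of one component always raises that of
another above its unregulated level.

Ripsman, Kell, and Hilfinger \cite{RKH} found the reason in the unit-birth case.
Building on work in stochastic thermodynamics \cite{HE,Horowitz}, they attached
an information flow $(\dot I)_{X_i}$ to each component and argued that
\[
(\dot I)_{X_i}\le\frac{F_{X_i}-1}{\tau_i},
\qquad
\sum_{i=1}^N(\dot I)_{X_i}=0.
\]
They obtain the inequality from two applications of the log-sum inequality,
followed by linear bounds on the logarithm. They obtain the cancellation by
formally differentiating the joint entropy.

The flows are infinite series involving logarithms of unknown stationary
probabilities, so both their convergence and their cancellation need proof.
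Anderson \cite{A} supplied one. He bounds the weighted entropy
$\sum_x\pi(x)(1+\|x\|_1)|\log\pi(x)|$ of the stationary law $\pi$ by comparing a
tilted law with a geometric one, and uses linear growth of the rates to turn
this into a bound on a sum over transitions. He then extends the stationary
generator identity to $-\log\pi$ by truncation, and treats the marginal and
conditional parts of $-\log\pi$ separately. His later paper \cite{Aburst} proves
the conjecture for geometric bursts and disproves it for general bursts. Its
geometric theorem contains the unit-birth tradeoff, and the proof uses the
integrability lemmas of \cite{A} together with the log-sum argument. We know of
no other proof.

Our main contribution is to show that no separate integrability theory is
needed, because the estimate that bounds the flows also proves that they
converge and cancel. There are three steps.
\begin{enumerate}
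\item The terms of all $N$ flows have the form ``stationary current times
increment of $\Phi$'' for the single potential
$\Phi=\log(\pi/\prod_j\pi_j)$, where the $\pi_j$ are the marginals of $\pi$.
\item For \emph{any} potential, the positive and negative terms of such a series
have the same total (Lemma~\ref{lem:levels}). A summable upper bound therefore
forces the series to converge absolutely, with sum zero.
\item The inequality $\log r\le r-1$, applied state by state, gives such an upper
bound. Its sum in direction $i$ is exactly $(F_{X_i}-1)/\tau_i$.
\end{enumerate}
As by-products, the growth hypothesis of \cite{A} is removed and the case of
equality can be read off. We do not revisit the other results of \cite{A}, on
sufficient conditions for stationarity and on signed monotone networks.

Several ingredients come from earlier work. Dividing the conditional birth rate
by its mean before linearizing the logarithm is an idea of
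\cite[Appendix~B]{RKH}. There it is used after the log-sum inequality, whereas we
use it before any summation. Marginal flux balance appears in \cite{RKH,A}, and
the Fano--covariance identity goes back at least to \cite{HNVP}. The mean of
$\Phi$ is Watanabe's total correlation \cite{Watanabe}. Lemma~\ref{lem:levels}
combines the classical balance of flux across a cut \cite[Chapter~1]{Kelly} with
the layer-cake formula. It is closely related to the cycle decomposition of
summable divergence-free flows \cite{BFG}, and we claim only its use here as new.

Section~\ref{sec:model} gives the model and the theorem.
Section~\ref{sec:identities} proves two stationary identities, and
Section~\ref{sec:proof} deduces the theorem from them.
Section~\ref{sec:complements}, which the proof does not use, treats equality and
gives an example with superlinear rates.

\section{The unit-birth model: hypotheses and main theorem}
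\label{sec:model}

\subsection{The model}

We keep the notation of \cite{A}. Let $N\ge2$, and let $X$ be the continuous-time
Markov chain on $S=\Z_{\ge0}^N$ with transitions
\begin{equation}\label{eq:model}
x\to x+e_i\ \text{ at rate } f_i(x_{-i}),
\qquad
x\to x-e_i\ \text{ at rate } x_i/\tau_i,
\qquad 1\le i\le N.
\end{equation}
Here $e_i$ is the $i$th unit vector, $x_{-i}$ lists the coordinates other than
$x_i$, $f_i:\Z_{\ge0}^{N-1}\to[0,\infty)$, and $\tau_i>0$. When $i$ is fixed we
write $x=(n,v)$, with $n=x_i$ and $v=x_{-i}$.

\subsection{Standing hypotheses}

\begin{assumption}\label{ass:standing}
The following hold.
\begin{enumerate}[label=\textup{(A\arabic*)}, start=0, leftmargin=3em]
\item The chain is irreducible and has a stationary distribution $\pi$.
\item $\E_\pi[X_i^2]<\infty$ for every $i$.
\item $\mu_i:=\E_\pi[f_i(X_{-i})]\in(0,\infty)$ for every $i$.
\end{enumerate}
\end{assumption}

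These are the first three hypotheses of \cite[Assumption~2.1]{A}. We omit the
fourth, (A3), which bounds the total jump rate by a multiple of $1+\|x\|_1$.
We use (A0) only through two standard facts \cite[Section~3.5]{Norris}: $\pi$ is
strictly positive, and it solves the stationary master equation, written out in
\eqref{eq:master} below.

The marginal law of $X_i$, the conditional law of $X_{-i}$, the conditional birth
rate, and the Fano factor are
\begin{gather*}
\pi_i(n):=\sum_v\pi(n,v),
\qquad
\pi^i_n(v):=\frac{\pi(n,v)}{\pi_i(n)},\\
m_i(n):=\sum_v\pi_n^i(v)f_i(v),
\qquad
F_{X_i}:=\frac{\Var_\pi(X_i)}{\E_\pi[X_i]}.
\end{gather*}
We write $\Cov_\pi(U,V)=\E_\pi[UV]-\E_\pi[U]\E_\pi[V]$ whenever $U$, $V$, and $UV$
are integrable.

\subsection{Statement of the main theorem}

The net stationary current from $x$ to $x+e_i$ is
\[
J_i(x):=\pi(x)f_i(x_{-i})-\pi(x+e_i)\frac{x_i+1}{\tau_i}.
\]
In \cite{A} it is denoted $J_i(n+1,n;v)$.

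\begin{definition}[Information flow \cite{RKH,A}]
The information flow of component $i$ is
\begin{equation}\label{eq:flow}
(\dot I)_{X_i}:=\sum_{n,v}J_i(n,v)\log\frac{\pi^i_{n+1}(v)}{\pi^i_n(v)},
\end{equation}
provided this series converges absolutely.
\end{definition}

The following is the main theorem of \cite{A}, with (A3) removed.

\begin{theorem}[Noise tradeoff]\label{thm:main}
Let the chain \eqref{eq:model} satisfy Assumption~\ref{ass:standing}.
\begin{enumerate}[label=\textup{(\arabic*)}, leftmargin=2.2em]
\item For every $i$,
\[
\E_\pi[X_i]=\tau_i\mu_i
\qquad\text{and}\qquad
F_{X_i}=1+\frac{\Cov_\pi\big(f_i(X_{-i}),X_i\big)}{\mu_i}.
\]
\item For every $i$, the series \eqref{eq:flow} converges absolutely, and
\begin{equation}\label{eq:single}
(\dot I)_{X_i}\le\frac{F_{X_i}-1}{\tau_i}.
\end{equation}
\item The flows cancel: $\sum_{i=1}^N(\dot I)_{X_i}=0$.
\end{enumerate}
Hence
\begin{equation}\label{eq:tradeoff}
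\sum_{i=1}^N\frac{F_{X_i}-1}{\tau_i}\ge0,
\end{equation}
so $F_{X_k}<1$ for some $k$ implies $F_{X_j}>1$ for some $j\ne k$.
\end{theorem}

\section{Stationary identities}
\label{sec:identities}

Assumption~\ref{ass:standing} is in force from now on. With the convention that
$J_i(x-e_i)=0$ when $x_i=0$, the stationary master equation reads
\begin{equation}\label{eq:master}
\sum_{i=1}^N\big(J_i(x-e_i)-J_i(x)\big)=0,\qquad x\in S.
\end{equation}
The currents are summable, since
$\sum_x|J_i(x)|\le\mu_i+\E_\pi[X_i]/\tau_i<\infty$. Write
$\Delta_i\varphi(x):=\varphi(x+e_i)-\varphi(x)$ and $a^\pm:=\max(\pm a,0)$.

\begin{lemma}[Balance across level sets]\label{lem:levels}
For every function $\varphi:S\to\R$,
\begin{equation}\label{eq:levels}
\sum_{i,x}\big(J_i(x)\Delta_i\varphi(x)\big)^+
=\sum_{i,x}\big(J_i(x)\Delta_i\varphi(x)\big)^-
\qquad\text{in }[0,\infty].
\end{equation}
In particular, if the left side is finite, then
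$\sum_{i,x}J_i(x)\Delta_i\varphi(x)$ converges absolutely and equals zero.
\end{lemma}

\begin{proof}
If $\varphi$ is bounded, summability of the currents lets us sum by parts, and
\eqref{eq:master} gives
\begin{equation}\label{eq:bounded}
\sum_{i,x}J_i(x)\Delta_i\varphi(x)
=\sum_x\varphi(x)\sum_i\big(J_i(x-e_i)-J_i(x)\big)=0.
\end{equation}
So \eqref{eq:levels} holds for bounded functions. For general $\varphi$, put
$\varphi_t:=\mathbf 1_{\{\varphi>t\}}$. As a function of $t\in\R$, the increment
$\Delta_i\varphi_t(x)$ equals the sign of $\Delta_i\varphi(x)$ on an interval of
length $|\Delta_i\varphi(x)|$ and vanishes elsewhere. Thus
\[
\big(J_i(x)\Delta_i\varphi(x)\big)^\pm
=\int_\R\big(J_i(x)\Delta_i\varphi_t(x)\big)^\pm\,dt.
\]
Now apply \eqref{eq:levels} to each $\varphi_t$ and integrate over $t$, using
Tonelli's theorem.
\end{proof}

\begin{lemma}[Marginal flux balance]\label{lem:flux}
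For every $i$ and every $n\ge0$,
\begin{equation}\label{eq:flux}
\pi_i(n)\,m_i(n)=\frac{n+1}{\tau_i}\,\pi_i(n+1).
\end{equation}
In particular, $0<m_i(n)<\infty$.
\end{lemma}

\begin{proof}
Taking $\varphi=\mathbf 1_{\{x_i>n\}}$ in \eqref{eq:bounded} gives
$\sum_vJ_i(n,v)=0$, which is \eqref{eq:flux}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

For fixed $i$ we abbreviate $\tau=\tau_i$ and $\mu=\mu_i$, and we regard
\[
f:=f_i(v),\qquad m:=m_i(n),\qquad u:=\frac{\pi^i_{n+1}(v)}{\pi^i_n(v)}
\]
as functions of the state $x=(n,v)$. Note that $f\ge0$ and $m,u>0$.

\subsection{Part \textup{(1)}: the moment identities}

\begin{proof}[Proof of part \textup{(1)}]
Summing \eqref{eq:flux} over $n$, first with weight $1$ and then with weight $n$,
gives
\[
\tau\mu=\E_\pi[X_i],
\qquad
\tau\,\E_\pi[fX_i]=\E_\pi[X_i(X_i-1)]<\infty.
\]
Hence $\tau\,\Cov_\pi(f,X_i)=\Var_\pi(X_i)-\E_\pi[X_i]$. Divide by
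$\tau\mu=\E_\pi[X_i]>0$.
\end{proof}

\subsection{Parts \textup{(2)} and \textup{(3)}: bound, convergence, and cancellation}

\begin{proof}[Proof of parts \textup{(2)} and \textup{(3)}]
Let
\[
\Phi(x):=\log\frac{\pi(x)}{\pi_1(x_1)\cdots\pi_N(x_N)},
\]
and fix $i$. Then $\Delta_i\Phi=\log u$, so the terms of the series
\eqref{eq:flow} are $J_i(x)\Delta_i\Phi(x)$. By \eqref{eq:flux},
\begin{equation}\label{eq:shift}
\pi(n,v)\,mu=\pi_i(n)\,m_i(n)\,\pi^i_{n+1}(v)=\frac{n+1}{\tau}\,\pi(n+1,v),
\end{equation}
and so $J_i=\pi\,(f-mu)$. The inequality $\log r\le r-1$ now gives, at every
state,
\begin{equation}\label{eq:pointwise}
\begin{aligned}
\frac{J_i\,\Delta_i\Phi}{\pi}
&=f\log\frac{mu}{\mu}+f\log\frac{\mu}{m}+mu\log\frac1u\\
&\le\Big(\frac{fmu}{\mu}-f\Big)+\Big(\frac{\mu f}{m}-f\Big)+(m-mu)=:G_i.
\end{aligned}
\end{equation}

Since $\E_\pi[f\mid X_i]=m$ and $\E_\pi[u\mid X_i]=1$, each of the nonnegative
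functions $f$, $\mu f/m$, $m$, and $mu$ has mean $\mu$. Since $f$ does not depend
on $n$, multiplying \eqref{eq:shift} by $f$ and summing gives
$\E_\pi[fmu]=\E_\pi[fX_i]/\tau<\infty$. Thus $G_i\in L^1(\pi)$, and by part (1),
\begin{equation}\label{eq:meanG}
\E_\pi[G_i]=\frac{\E_\pi[fX_i]}{\tau\mu}-\mu
=\frac{\Cov_\pi(f,X_i)}{\tau\mu}
=\frac{F_{X_i}-1}{\tau_i}.
\end{equation}

As this holds for every $i$, we have
\[
\sum_{i,x}\big(J_i(x)\Delta_i\Phi(x)\big)^+\le\sum_i\E_\pi|G_i|<\infty.
\]
By Lemma~\ref{lem:levels}, the $N$ series \eqref{eq:flow} converge absolutely and
add up to zero. Taking expectations in \eqref{eq:pointwise} and using
\eqref{eq:meanG} gives \eqref{eq:single}. This proves (2) and (3), and summing
\eqref{eq:single} over $i$ gives \eqref{eq:tradeoff}.
\end{proof}

\section{Equality and superlinear rates}
\label{sec:complements}

The only estimate behind \eqref{eq:single} is \eqref{eq:pointwise}, so the case of
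equality is easy to identify.

\begin{corollary}[Equality]\label{cor:equality}
Under Assumption~\ref{ass:standing}, equality holds in \eqref{eq:single} if and
only if $X_i$ is independent of $X_{-i}$ under $\pi$. Equality holds in
\eqref{eq:tradeoff} if and only if $\pi$ is a product of Poisson laws.
\end{corollary}

\begin{proof}
Since $\pi>0$, equality in \eqref{eq:single} is equivalent to equality in
\eqref{eq:pointwise} at every state. The third logarithm there has weight
$mu>0$, so equality forces $u\equiv1$. This says that $\pi_n^i$ does not depend
on $n$, which is independence. Conversely, independence gives $u\equiv1$ and
$m\equiv\mu$. Then \eqref{eq:pointwise} is an equality, and \eqref{eq:flux} shows
that $\pi_i$ is Poisson. Finally, by part (3), equality in \eqref{eq:tradeoff} is
equivalent to equality in \eqref{eq:single} for all $i$.
\end{proof}

Removing (A3) enlarges the class of networks covered, as the next example shows.

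\begin{example}[Negative feedback with a quadratic rate]
Let $N=2$, $\tau_1=\tau_2=1$, $f_1(x_2)=1/(1+x_2)$, and $f_2(x_1)=1+x_1^2$. The
chain is irreducible, and (A3) fails. Let $L$ be its generator and put
$V(x):=x_1^5+x_2^2$. Using $f_1\le1$, we find
\[
LV\le-5x_1^5-2x_2^2+(3+2x_1^2)x_2+O(1+x_1^4)
\le-5x_1^5-x_2^2+O(1+x_1^4)\le C-V
\]
for some constant $C$. By the Foster--Lyapunov criterion \cite{MT}, an
irreducible chain satisfying $LV\le C-V$, where $V\ge0$ has finite sublevel sets,
is nonexplosive and positive recurrent, with $\E_\pi[V]<\infty$. Hence
(A0)--(A2) hold and Theorem~\ref{thm:main} applies.\hfill$\triangle$
\end{example}

\end{document}
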